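\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Multiple linear spaces and sphere packing]{Multiple linear spaces: Nagata's problem and sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study forms vanishing to high order along a generic union of linear spaces in $\PP^n$. Give a $\rho$-plane the volume of a Hamming ball of radius $\rho$ among the $q^n$ words of length $n$ in $q$ letters. For spaces of bounded dimension and large $n$, we show that the Waldschmidt constant reaches the integer $q$ when the total volume reaches $q^n$. This is exact under a divisibility condition, and in general it is correct up to a number of spaces independent of $n$. It extends to linear spaces the theorems of Nagata and \'Evain on $q^n$ points. For small $n$ we use perfect codes: $729$ generic planes in $\PP^{11}$ have Waldschmidt constant $3$, which solves a problem of Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska. We also prove their Conjecture B.
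\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n=\PP^n_{\mathbb C}$ be a union of linear spaces $\Lambda_1,\dots,\Lambda_s$, and let $mX$ be the scheme defined by $I_X^{(m)}=\bigcap I_{\Lambda_i}^m$. For generic $X$, the Hilbert function of $mX$ is known for double points \cite{AH} and for reduced lines \cite{HH}. Carlini, Catalisano and Geramita proposed the study of generic unions of reduced and non-reduced linear spaces of different dimensions, and treated lines together with one multiple point \cite{CCG}. Their conjecture in $\PP^3$ was proved by Ballico \cite{Ba}. For lines together with one multiple line see \cite{BDSS}.

In this paper all the components are multiple and $m$ is arbitrary. The first thing to determine is then the {\it Waldschmidt constant}
\[
\gamma(X)=\inf\{d/m \mid (I_X^{(m)})_d\neq0\}.
\]
For $q^n$ generic points one has $\gamma=q$. This is due to Nagata \cite{Na} for $n=2$ and to \'Evain \cite{Ev} in general. The equality $\gamma=s^{1/n}$ for every large number $s$ of generic points was proved recently by OpenAI (see \cite{Ito}).

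Let $X_{n,r,s}$ be the union of $s$ generic $r$-planes in $\PP^n$, with $n\geq 2r+1$. Following work of Guardo, Harbourne and Van Tuyl on lines \cite{GHVT}, Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite{DHST} proved that $\gamma(X_{n,r,s})$ is at most the largest real root $g_{n,r,s}$ of
\[
\tau^n-s\sum_{i=0}^r\binom ni(\tau-1)^i .
\]
Their Conjecture C says that, for $s\gg0$,
\[
\gamma(X_{n,r,s})=g_{n,r,s}. \tag{$*$}
\]
They proved $(*)$ for $(n-1)^{n-2}$ lines. On the basis of computer experiments they also posed the problem of proving it for $729$ planes in $\PP^{11}$, where $g=3$.

Our starting point is that $(11,2,729)$ are the length, the radius and the size of the ternary Golay code. Indeed, for an integer $q\geq2$, the number
\[
V_n(\rho)=\sum_{i=0}^{\rho}\binom ni(q-1)^i
\]
is the size of a Hamming ball of radius $\rho$ in $[q]^n$, where $[q]=\{1,\dots,q\}$. So $g_{n,r,s}=q$ says that the sphere-packing bound is an equality. We call
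\[
v(X)=\sum_i V_n(\dim\Lambda_i)
\]
the {\it volume} of $X$. When the $\Lambda_i$ are disjoint, we write $D_X=qH-\sum E_i$ on the blow-up of $\PP^n$ along $X$, where $H$ is the hyperplane class and the $E_i$ are the exceptional divisors.

Fix $r$, let $n$ be large and let $2\leq q\leq n^{1/(6r)}$. Suppose that $X$ is generic, that its components have dimension at most $r$, and that the number of components of each dimension is divisible by $q^r$. We prove (see Theorem \ref{main}) that
\[
\gamma(X)\geq q\iff v(X)\geq q^n,\qquad D_X \text{ is nef}\iff v(X)\leq q^n .
\]
Thus, among the exponentially many values of $s$, we locate the one at which $\gamma(X_{n,r,s})$ reaches $q$ to within $q^r$ (Corollary \ref{threshold}). When $v(X)=q^n$ we obtain the Hilbert function of every $mX$ outside a range of degrees whose length does not depend on $m$ (Corollary \ref{hilbert}).

For small $n$ the method works when a good code is available. Theorem \ref{codes} gives $(*)$ for the parameters of the Hamming codes, over any alphabet, for those of the two Golay codes, and for $2^{78}$ planes in $\PP^{90}$. This solves the problem mentioned above. In the Appendix we prove Conjecture B of \cite{DHST}, which was known for $r\leq1$.

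We do not prove Conjecture C itself. Our method compares $\gamma$ only with integers, and it does not reach the range where $n$ is fixed and $s$ tends to infinity.

The idea of dividing by a hypersurface of degree $q$ which contains all the components is used for lines in \cite[Section 4]{DHST}, where the hypersurface is a scroll. We use $q$ hyperplanes instead, and iterate. The resulting recursion resembles the induction of Abo, Ottaviani and Peterson \cite{AOP} for secant varieties of Segre varieties, to which codes were applied by Catalisano, Geramita and Gimigliano \cite{CGG}. The difficulty here is that the traces produced by the recursion are not generic.

\section{Basic facts and notation}

Throughout, $q\geq2$ and $r\geq1$ are integers, and {\it generic} means outside a countable union of proper closed subsets. We write $\delta(c,w)$ for the Hamming distance between two words, and we set $V_n(\rho)=0$ for $\rho<0$. Sorting the words of a ball by their first $j$ letters gives, for any $c\in[q]^j$,
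\begin{equation}\label{balls}
\sum_{w\in[q]^j}V_{n-j}\bigl(\rho-\delta(c,w)\bigr)=V_n(\rho).
\end{equation}

Let $X\subset\PP^n$ be a disjoint union of proper linear subspaces. We say that $X$ is {\it nef} if $D_X$ is nef. The intersection numbers computed in \cite[Section 2 and Appendix 1]{DHST} give
\begin{equation}\label{top}
D_X^n=q^n-v(X).
\end{equation}
Removing points from a nef scheme leaves it nef.

We will use two forms of semicontinuity in an irreducible family of configurations of linear spaces. If one member has $\gamma\geq q$, so does the generic member, because each $\dim(I_X^{(m)})_d$ is upper semicontinuous. If one member is disjoint and nef, so is the generic member (see \cite[Proposition 1.4.14]{Laz}). When a component of $X$ is the whole ambient space we set $\gamma(X)=\infty$.

\begin{lem}\label{volume}
Let $X\subset\PP^n$ be a disjoint union of proper linear subspaces.
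\begin{itemize}
\item[(i)] If $X$ is nef, then $v(X)\leq q^n$.
\item[(ii)] If $v(X)\leq q^n$, then $\gamma(X)\leq q$. If $v(X)<q^n$, then $\gamma(X)<q$.
\item[(iii)] If $X$ is nef and $v(X)=q^n$, then $\gamma(X)=q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This follows from \eqref{top}.

(ii) Let $v_\tau(X)$ be the volume with $q$ replaced by a rational number $\tau>1$. By \cite[Section 2]{DHST}, the scheme $mX$ imposes at most $v_\tau(X)m^n/n!+O(m^{n-1})$ conditions in degree $\tau m$. Hence $\gamma(X)\leq\tau$ whenever $v_\tau(X)<\tau^n$. The function $v_\tau(X)/\tau^n$ is a sum of tails of the binomial distribution with parameter $1/\tau$, so it is continuous and strictly decreasing. Both statements follow.

(iii) Put $\rho_i=\dim\Lambda_i$. By \eqref{balls},
\[
V_n(\rho_i)=V_{n-1}(\rho_i)+(q-1)V_{n-1}(\rho_i-1)>qV_{n-1}(\rho_i-1).
\]
Applying \eqref{top} to a generic hyperplane section, we get
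\[
H\cdot D_X^{n-1}=q^{n-1}-\sum V_{n-1}(\rho_i-1)>0 .
\]
If $dH-m\sum E_i=mD_X+(d-qm)H$ is effective, its intersection with $D_X^{n-1}$ is nonnegative. Since $D_X^n=0$, this gives $d\geq qm$. Now use (ii).
\end{proof}

The recursion will end with the following case, which is the familiar complete intersection argument.

\begin{lem}\label{base}
Let $X\subset\PP^n$ be a generic disjoint union of proper linear subspaces, at most two of which have positive dimension. If $v(X)=q^n$, then $X$ is nef and $\gamma(X)=q$.
\end{lem}

\begin{proof}
Let $X_0$ be the part of positive dimension. Since $H$ and each $H-E_i$ are base point free and $q\geq2$, the divisor $D_{X_0}$ is base point free. By Bertini's theorem and \eqref{top}, $n$ generic members of $|D_{X_0}|$ meet transversally in $q^n-v(X_0)$ points, none of them on an $E_i$. Specialize the points of $X$ to these. Then $D_X$ becomes base point free. We conclude by semicontinuity and Lemma \ref{volume} (iii).
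\end{proof}

In order to iterate we must remember the hyperplanes on which a trace is forced to lie.

\begin{defn}
Let $n\geq r$. A {\it marked configuration} $X$ in $\PP^n$ is a finite list of {\it members} $\alpha$. Each member has a dimension $\rho_\alpha\geq0$ and a finite set $\varepsilon_\alpha$ of {\it marks}, and we require
\[
\rho_\alpha+|\varepsilon_\alpha|\leq r .
\]
A {\it realization} of $X$ consists of a hyperplane $H_h$ for each mark $h$, such that the hyperplanes indexed by each $\varepsilon_\alpha$ are independent, and of a $\rho_\alpha$-plane
\[
\Lambda_\alpha\subset\bigcap_{h\in\varepsilon_\alpha}H_h
\]
for each member.
\end{defn}

The realizations form an irreducible family. When we speak of $\gamma(X)$, or say that $X$ is nef, we refer to the union of the $\Lambda_\alpha$ in a generic realization.

\begin{rem}\label{generic}
In a generic realization, $\Lambda_\alpha\cap\Lambda_\beta$ has dimension
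\[
\rho_\alpha+\rho_\beta+|\varepsilon_\alpha\cap\varepsilon_\beta|-n\leq 2r-n,
\]
and is empty if this number is negative. So the spaces are disjoint when $n\geq2r+1$. If no two members share a mark, a generic realization is just a generic union of linear spaces of the given dimensions.
\end{rem}

\begin{defn}\label{cells}
Let $X$ be a marked configuration in $\PP^n$, let $j\leq n-r$, and give each member $\alpha$ a word $c(\alpha)\in[q]^j$. For $w\in[q]^j$, the {\it cell} $X_w$ is the following marked configuration in $\PP^{n-j}$. It has one member for each $\alpha$ with $\delta(c(\alpha),w)\leq\rho_\alpha$, which we call the {\it trace} of $\alpha$. This trace has dimension $\rho_\alpha-\delta(c(\alpha),w)$ and marks
\[
\varepsilon_\alpha\cup\{(i,c_i(\alpha))\mid c_i(\alpha)\neq w_i\}.
\]
The pairs $(i,a)$ are new marks, different from those of $X$.
\end{defn}

By \eqref{balls} we have $\sum_w v(X_w)=v(X)$. A point appears in exactly one cell, the one named by its word, and its marks do not change.

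\begin{lem}\label{split}
With the notation of Definition \ref{cells}:
\begin{itemize}
\item[(i)] if $\gamma(X_w)\geq q$ for all $w$, then $\gamma(X)\geq q$;
\item[(ii)] if $n-j\geq2r+1$ and all the $X_w$ are nef, then $X$ is nef.
\end{itemize}
\end{lem}

\begin{proof}
The cells can be formed one letter at a time, so we may assume $j=1$. Choose generic hyperplanes $H_h$, and $q$ further generic hyperplanes $G_1,\dots,G_q$. Specialize $\Lambda_\alpha$ to a generic $\rho_\alpha$-plane in
\[
G_{c(\alpha)}\cap\bigcap_{h\in\varepsilon_\alpha}H_h .
\]
This is possible because $\rho_\alpha+|\varepsilon_\alpha|\leq r\leq n-1$. By semicontinuity it is enough to prove the statements for the resulting realization $Y$.

Each $\Lambda_\alpha$ lies in exactly one of the $G_a$. If $c(\alpha)\neq a$, then $\Lambda_\alpha\cap G_a$ is a generic $(\rho_\alpha-1)$-plane in $G_a\cap G_{c(\alpha)}\cap\bigcap_{h\in\varepsilon_\alpha}H_h$, and it is empty if $\rho_\alpha=0$. Hence the spaces $\Lambda_\alpha\cap G_a$ form a generic realization of $X_a$ in $G_a$.

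(i) Let $f\in(I_Y^{(m)})_d$ with $d<qm$. The restriction of $f$ to $G_a$ vanishes to order $m$ along $X_a$, so it is zero. Thus $f$ is divisible by the equations of all the $G_a$. The quotient lies in $I_Y^{(m-1)}$ and has degree $d-q<q(m-1)$. By induction on $m$ we get $f=0$.

(ii) The spaces of $Y$ are disjoint. Indeed $\Lambda_\alpha\cap\Lambda_\beta$ lies in $G_{c(\alpha)}$, where Remark \ref{generic} applies. The strict transform $\widetilde G_a$ has class $H-\sum_{c(\alpha)=a}E_\alpha$, so
\[
D_Y\sim\widetilde G_1+\dots+\widetilde G_q .
\]
Therefore an irreducible curve of negative degree would lie in some $\widetilde G_a$. But $\widetilde G_a$ is the blow-up of $G_a$ along $X_a$, and $D_Y$ restricts on it to the nef divisor $D_{X_a}$.
\end{proof}

Finally, we need a way of distributing points among cells so that their marks become irrelevant.

\begin{lem}\label{swap}
Suppose that $P$ marked points are to be placed in cells, each cell receiving a prescribed number of them, and that the cells already contain some fixed members. Assume that:
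\begin{itemize}
\item[(a)] two fixed members of the same cell never share a mark;
\item[(b)] each member has at most $r$ marks, and each cell has at most $B$ members once it is filled;
\item[(c)] each mark carried by one of the $P$ points is carried by at most $\Delta$ members, counting the points and the fixed members of all the cells.
\end{itemize}
If $P>2rB\Delta$, the points can be placed so that no two members of a cell share a mark.
\end{lem}

\begin{proof}
Call a pair of members of one cell {\it bad} if they share a mark, and choose a placement with the fewest bad pairs. Suppose that there is one. By (a) it includes one of the $P$ points, say $x$, lying in a cell $w$.

At most $rB\Delta$ of the $P$ points share a mark with a member of $w$. At most $r\Delta$ cells contain a member sharing a mark with $x$. These cells include $w$, and they hold at most $rB\Delta$ points. So some point $y$ is of neither kind. After exchanging $x$ and $y$, neither of them belongs to a bad pair, and this contradicts minimality.
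\end{proof}

\section{The main theorem in $\PP^n$, for large $n$}

\begin{thm}\label{main}
For every $r\geq1$ there is an integer $n_0(r)$ with the following property. Let $n\geq n_0(r)$, and let $q\geq2$ be an integer with $q^{6r}\leq n$. Let $X\subset\PP^n$ be a generic union of $s_\rho$ linear spaces of dimension $\rho$, for $0\leq\rho\leq r$, where each $s_\rho$ is divisible by $q^r$. Then:
\begin{itemize}
\item[(i)] $X$ is nef if and only if $v(X)\leq q^n$;
\item[(ii)] $\gamma(X)\geq q$ if and only if $v(X)\geq q^n$.
\end{itemize}
In particular, if $v(X)=q^n$, then $\gamma(X)=q$.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{volume}. We prove that they are sufficient. All implied constants depend only on $r$, and $n$ is large in terms of $r$. Put $V=V_n(r)$, so that
\[
\max\{n,q^r\}\leq V\leq(nq)^r .
\]

In case (i) we add points, $q^r$ at a time, until the volume is $q^n$. In case (ii) we remove spaces, $q^r$ of the same dimension at a time, as long as the volume stays at least $q^n$. So we may assume
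\[
v(X)=q^n+q^re,\qquad 0\leq e<V .
\]
We must show that $\gamma(X)\geq q$, and that $X$ is nef if $e=0$.

Let $k$ be the least integer with $q^k\geq V^3$. Then $k\geq3r\geq2r+1$ and $k=O(\log n)$. Put
\[
j=n-k,\qquad N_\rho=s_\rho/q^j .
\]
The numbers $N_\rho$ need not be integers, and they satisfy
\begin{equation}\label{average}
q^k\leq\sum_\rho N_\rho V_n(\rho)\leq q^k+V .
\end{equation}

View $X$ as a marked configuration without marks. Give its members words in $[q]^j$ so that, for each $\rho$:
\begin{itemize}
\item every prefix of length $r$ is used by exactly $s_\rho/q^r$ of the $\rho$-planes;
\item every word is used by $\lfloor N_\rho\rfloor$ or $\lceil N_\rho\rceil$ of the $\rho$-planes.
\end{itemize}
We pass from $\PP^n$ to $\PP^{n-r}$, then to $\PP^k$, and then to $\PP^{2r+1}$.

\medskip
{\it Step 1: the first $r$ letters.}
By \eqref{balls}, for each $u\in[q]^r$ we have
\[
v(X_u)=v(X)/q^r=q^{n-r}+e .
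\]
We will show that $X_u$ becomes nef after removing $e$ suitable points. Lemma \ref{volume} (iii) then gives $\gamma(X_u)\geq q$, and the theorem follows from Lemma \ref{split}. From now on $u$ is fixed.

\medskip
{\it Step 2: balancing the cells in $\PP^k$.}
Let $w\in[q]^j$ run through the words with prefix $u$. The $X_w$ are the cells of $X_u$ with respect to the remaining $j-r$ letters. By \eqref{balls}, the volume $v(X_w)$ differs from $\sum N_\rho V_n(\rho)$ by at most $\sum V_n(\rho)$. So \eqref{average} gives
\begin{equation}\label{error}
|v(X_w)-q^k|\leq(r+2)V .
\end{equation}

By \eqref{average} there is a dimension $\sigma\leq r$ with $N_\sigma V\geq q^k/(r+1)$. Then
\[
N_\sigma\geq V^2/(r+1)\geq(r+2)V+1 .
\]
Choose $u'\in[q]^r$ with $\delta(u,u')=\sigma$. The traces in $X_u$ of the $\sigma$-planes with prefix $u'$ are points, which we call {\it spare}. Each $X_w$ contains $p_w$ spare points, where $|p_w-N_\sigma|<1$. By \eqref{error}, the integers
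\[
p'_w=p_w+q^k-v(X_w)
\]
satisfy $0\leq p'_w\leq2N_\sigma$, and $\sum p'_w=\sum p_w-e$.

Remove $e$ spare points from $X_u$, and change the last $j-r$ letters of the words of the others so that the cell $w$ receives $p'_w$ of them. Call the new cells $Y_w$. Each has volume exactly $q^k$. By Lemma \ref{split} (ii), it is enough to show that each $Y=Y_w$ is nef.

Put
\[
M=\sum_\rho(N_\rho+1)V_j(\rho-1).
\]
Since $V_j(\rho-1)\leq V_n(\rho-1)=O(V_n(\rho)/n)$, it follows from \eqref{average} that
\begin{equation}\label{sparse}
M=O(q^k/n).
\end{equation}
A $\rho$-plane has a trace of positive dimension in $Y$ only if its word is within distance $\rho-1$ of $w$. So $Y$ has at most $M$ members of positive dimension.

A $\rho$-plane has a trace carrying the mark $(i,a)$ only if its word has the letter $a$ in position $i$ and differs from $w$ in at most $\rho-1$ other positions. So each mark is carried by at most $M$ members of $X_w$. As $p'_w\leq2N_\sigma$, each mark is carried by at most $2M$ members of $Y$.

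\medskip
{\it Step 3: separating the members of $Y$.}
Put $l=k-2r-1$. We give the members of $Y$ words of length $l$. Since $q^{4r+1}\leq n^{5/6}$ and $k=O(\log n)$, we get from \eqref{sparse} that
\begin{equation}\label{room}
M\,(kq)^{2r}\,q^{2r+1}=o(q^k).
\end{equation}
In particular $M\,V_l(2r)<q^l$. Hence we can choose words for the members of positive dimension, one after the other, so that their mutual distances exceed $2r$. Then each cell of $Y$, which lies in $\PP^{2r+1}$, contains the trace of at most one of them.

Such a trace has volume at most $q^{2r+1}$, and $v(Y)=q^l\cdot q^{2r+1}$. So the points of $Y$ are exactly enough to bring every cell to volume $q^{2r+1}$. We place them by Lemma \ref{swap}, with the traces as fixed members. We may take $B=q^{2r+1}$. A member of $Y$ has traces in at most $V_l(r)\leq(kq)^r$ cells, so we may take $\Delta=2M(kq)^r$. The number of points is
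\[
P\geq q^k-M\,V_k(r)\geq q^k-M(kq)^r .
\]
By \eqref{room}, we have $P>2rB\Delta$.

Now no two members of a cell share a mark. By Remark \ref{generic}, each cell is a generic union of points and at most one other linear space. Its volume is $q^{2r+1}$, so it is nef by Lemma \ref{base}. By Lemma \ref{split} (ii), $Y$ is nef.
\end{proof}

\begin{cor}\label{threshold}
Let $r,n,q$ be as in Theorem \ref{main}, with $n_0(r)$ increased if necessary, and put $S=q^n/V_n(r)$.
\begin{itemize}
\item[(i)] If $s<S$, then $\gamma(X_{n,r,s})<q$. If $s\geq S+q^r$, then $\gamma(X_{n,r,s})\geq q$.
\item[(ii)] If $s>S$, then $X_{n,r,s}$ is not nef. If $s\leq S-q^r$, it is nef.
\item[(iii)] If $g_{n,r,s}=q$, then $(*)$ holds.
\end{itemize}
\end{cor}

\begin{proof}
The first halves of (i) and (ii) are Lemma \ref{volume}. For the second halves, round $s$ down, respectively up, to a multiple of $q^r$ and apply the theorem. In (ii) we then discard the extra components, and this preserves nefness. Indeed, degrees can only increase on curves outside the exceptional divisors, and on each remaining $E_i$ the divisor is the restriction of the nef class $qH-E_i$.

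In (iii) we have $s=S$, so $V_n(r)$ divides $q^n$. Every prime occurs in $V_n(r)$ with exponent at most $r\log_2(nq)\leq n-r$. Hence $V_n(r)$ divides $q^{n-r}$, so $q^r$ divides $s$, and the theorem applies.
\end{proof}

For example, take $q=6$ and $n=(16^a-1)/5$ with $a$ large. Then $6^n/16^a$ generic lines in $\PP^n$ have Waldschmidt constant $6$.

\begin{cor}\label{hilbert}
Let $X$ be as in Theorem \ref{main}, with $v(X)=q^n$. For every $m\geq1$, the restriction map
\[
H^0(\mathcal O_{\PP^n}(d))\longrightarrow H^0(\mathcal O_{mX}(d))
\]
is injective for $d<qm$ and surjective for $d\geq qm+(q-1)n$.
\end{cor}

\begin{proof}
Injectivity is the inequality $\gamma(X)\geq q$. For surjectivity, let $K$ be the canonical class of the blow-up, and let $\rho_i=\dim\Lambda_i$. Then
\[
dH-m\sum E_i-K=(m+n-1)D_X+\sum\rho_iE_i+bH,
\]
where $b=d+n+1-q(m+n-1)>0$. This class is big, and it is nonnegative on every irreducible curve not contained in an $E_i$. On $E_i$ it is the restriction of a nonnegative combination of $H$ and $H-E_i$. So it is nef. The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz} gives $H^1(dH-m\sum E_i)=0$, that is, $H^1(\mathcal I_{mX}(d))=0$.
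\end{proof}

\section{Perfect codes and small values of $n$}

The next theorem has no largeness hypothesis. In each case $sV_n(r)=q^n$, so $g_{n,r,s}=q$. Case (i) with $k=2$ is the result of \cite[Section 4]{DHST}, and case (ii) is the problem posed there.

\begin{thm}\label{codes}
We have $\gamma(X_{n,r,s})=g_{n,r,s}=q$ in the following cases:
\begin{itemize}
\item[(i)] $r=1$, $n=(q^k-1)/(q-1)$ and $s=q^{n-k}$, for any integers $q,k\geq2$;
\item[(ii)] $(n,r,s)=(11,2,729)$ and $q=3$;
\item[(iii)] $(n,r,s)=(23,3,4096)$ and $q=2$;
\item[(iv)] $(n,r,s)=(90,2,2^{78})$ and $q=2$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{volume} (ii) we only need $\gamma\geq q$. We obtain it from Lemma \ref{split} (i).

\medskip
(i) Use each word of length $n-k$ once. Every cell lies in $\PP^k$ and consists of one line and $(n-k)(q-1)$ points with distinct marks. Its volume is $1+n(q-1)=q^k$. Remark \ref{generic} and Lemma \ref{base} give $\gamma=q$ for each cell.

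\medskip
(ii) and (iii). The Golay codes (see \cite{MS}) are subsets of $[q]^n$ of size $s$ such that the balls of radius $r$ around their words partition $[q]^n$. Match the $r$-planes with the codewords, and give each the first $n-r$ letters of its codeword. The words of $[q]^n$ with a given prefix $w$ are partitioned by their intersections with the balls. Hence every cell $X_w\subset\PP^r$ has volume $q^r$.

If a member of $X_w$ is the whole of $\PP^r$, there is nothing to prove for that cell. Otherwise, consider a mark $(i,a)$, and let $w'$ be obtained from $w$ by putting $a$ in position $i$. A member of $X_w$ of dimension $\rho$ carrying this mark gives a member of $X_{w'}$ of dimension $\rho+1$. Therefore
\begin{equation}\label{neighbour}
\sum_{\alpha:\ (i,a)\in\varepsilon_\alpha}V_r(\rho_\alpha+1)\leq q^r,
\end{equation}
where the sum is over members of $X_w$.

In case (ii) we have $V_2(1)=5$ and $q^r=9$. So no mark is shared, and there is at most one line. Remark \ref{generic} and Lemma \ref{base} apply.

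In case (iii) we have $V_3(1)=4$, $V_3(2)=7$ and $q^r=8$. By \eqref{neighbour}, a shared mark is carried by exactly two points and by nothing else. Two points cannot share two marks, since changing both letters of $w$ would give a cell of volume at least $14$.

Take generic linear spaces in $\PP^3$ of the dimensions prescribed by $X_w$, and for each mark choose a generic plane through the spaces that carry it. The planes attached to any one member are independent. For a point $p$, this holds because each of its three planes is generic either through $p$ or through a line $pp'$, with different points $p'$ for different planes. So the generic union of these spaces is a realization of $X_w$. Its part of positive dimension is empty, a plane, a line or two lines, and Lemma \ref{base} applies.

\medskip
(iv) There is no perfect code with these parameters (see \cite{MS}), and we proceed in two steps. First use each word of length $78$ once. Every cell $Y$ lies in $\PP^{12}$ and consists of:
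\begin{itemize}
\item one plane without marks;
\item $78$ lines, each with its own mark;
\item $\binom{78}2=3003$ points, one for each pair of marks.
\end{itemize}
Its volume is $79+78\cdot13+3003=2^{12}$.

The shortened binary Hamming code of length $12$ has $256$ words and minimum distance $3$. At most $\binom{12}2/3=22$ of its words have weight $3$, so we can choose $78$ of weight at least $4$. The balls of radius $1$ around them, and the ball of radius $2$ around the zero word, are pairwise disjoint. Give the lines and the plane the first ten letters of these words.

In each of the resulting cells in $\PP^2$, the traces have total volume at most $4$. They do not share an old mark, since different lines have different marks. They do not share a new mark either, by the argument for \eqref{neighbour}, since $2V_2(1)=6>4$.

We use the points to bring every cell to volume $4$. An old mark is carried by $77$ points and by the $11$ traces of one line. Lemma \ref{swap} applies with $r=2$, $B=4$ and $\Delta=88$, because $3003>1408$. By Remark \ref{generic}, each cell is then the whole plane, a generic line and point, or four generic points. Lemmas \ref{base} and \ref{split} give $\gamma(Y)\geq2$, and a second application of Lemma \ref{split} finishes the proof.
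\end{proof}

\begin{rem}
The inequality $v(X)\geq q^n$ alone does not always imply $\gamma(X)\geq q$. For four generic lines in $\PP^3$ and $q=3$ the volume is $28$. However, the product of the four quadrics through three of the lines shows that $\gamma\leq8/3$. We do not know whether the divisibility hypothesis in Theorem \ref{main} can be removed for large $n$.
\end{rem}

\section{Appendix}

Let $r\geq1$, $n\geq2r+1$ and $c=n-r$. For $t\geq m$, an $m$-multiple $r$-plane imposes
\[
C(t,m)=\sum_{i=0}^{m-1}\binom{t-i+r}{r}\binom{i+c-1}{c-1}
\]
conditions on forms of degree $t$. The {\it expected Waldschmidt constant} of \cite{DHST} is
\[
e_{n,r,s}=\inf\left\{\frac tm \;\middle|\; t\geq m\geq1,\ \binom{t+n}{n}>s\,C(t,m)\right\}.
\]
The following statement is Conjecture B of that paper.

\begin{prop}
For $s\gg0$ we have $e_{n,r,s}=g_{n,r,s}$.
\end{prop}

\begin{proof}
Put $t=\tau m$ and write
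\[
C(\tau m,m)=\sum_{i=0}^n b_i(\tau)\,m^{n-i}.
\]
By \cite[Section 2]{DHST}, we have $e_{n,r,s}\leq g_{n,r,s}$, and $\tau^n/n!\leq s\,b_0(\tau)$ for $1\leq\tau\leq g_{n,r,s}$. So it is enough to show that $\binom{t+n}n\leq s\,C(t,m)$ in this range of $\tau$.

The polynomial $C(t,m)$ has degree $r$ in $t$, and the coefficient of $t^r$ is $m(m+1)\cdots(m+c-1)/(r!\,c!)$. Hence, as $\tau\to\infty$, the quotient $b_i(\tau)/b_0(\tau)$ tends to the coefficient of $m^{c-i}$ in $m(m+1)\cdots(m+c-1)$. These limits are nonnegative, and for $i=1$ the limit is $\binom c2\geq1$.

Choose $\tau_0$ so that, for $\tau\geq\tau_0$, we have $b_0>0$, $b_1/b_0\geq3/4$, and $b_i/b_0\geq-1/(4n)$ for all $i\geq2$. Then, for all $m\geq1$,
\[
C(t,m)\geq b_0(\tau)\,m^n\left(1+\frac1{2m}\right).
\]
After increasing $\tau_0$ we also have, for $\tau\geq\tau_0$ and all $m\geq1$,
\[
\binom{t+n}n=\frac{\tau^nm^n}{n!}\prod_{i=1}^n\left(1+\frac i{\tau m}\right)\leq\frac{\tau^nm^n}{n!}\left(1+\frac1{2m}\right).
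\]
This proves the inequality for $\tau_0\leq\tau\leq g_{n,r,s}$. Note that $\tau_0$ does not depend on $s$.

Now let $1\leq\tau\leq\tau_0$. An $m$-multiple $r$-plane contains an $m$-multiple point, so $C(t,m)\geq\binom{m+n-1}{n}\geq m^n/n!$. On the other hand $\binom{t+n}n\leq(\tau_0+n)^nm^n/n!$. Thus the inequality holds as soon as $s\geq(\tau_0+n)^n$.
\end{proof}

\end{document}
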